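\documentclass[10pt, reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fl}{\overline{\mathbb{F}}_\ell}
\newcommand{\Ht}{\widehat{H}}

\title{A uniform bound for the length of Tate cohomology groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $G$ be a connected reductive group over a non-Archimedean local field $F$ of residue characteristic $p$. We show that there is a constant $C$, depending only on $G$, with the following property. For every automorphism $\sigma$ of $G$ of prime order $\ell\neq p$ and every irreducible smooth $\Fl$-representation $\Pi$ of $G(F)\rtimes\langle\sigma\rangle$, the Tate cohomology groups of $\Pi$ have length at most $C$ as representations of $G^\sigma(F)$. As an application, we bound uniformly the length of the mod-$\ell$ reduction of an irreducible $\ell$-adic representation.
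\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a non-Archimedean local field with residue characteristic $p$, and let $G$ be a connected reductive group over $F$. Fix a prime $\ell\neq p$ and an $F$-automorphism $\sigma$ of $G$ of order $\ell$. Put $\Gamma=\langle\sigma\rangle$ and ${\rm Nr}=1+\sigma+\dots+\sigma^{\ell-1}$. A smooth $\Fl$-representation $\Pi$ of $G(F)\rtimes\Gamma$ gives two representations of $G^\sigma(F)$, namely
$$\Ht^0(\Gamma,\Pi)=\ker(1-\sigma)/{\rm im}({\rm Nr}),\qquad \Ht^1(\Gamma,\Pi)=\ker({\rm Nr})/{\rm im}(1-\sigma).$$
Treumann and Venkatesh \cite[Conjecture 6.3]{TV} predicted that, for irreducible $\Pi$, these have finite length and realise mod-$\ell$ functoriality. Dhar and Nadimpalli proved the finiteness, first for cyclic base change \cite{DN1} and then in general \cite[Theorem 1.1]{DN2}. Their argument rests on the noetherianity theorem of \cite{DHKM}, and gives no bound on the length. Feng \cite{Feng} proved the functoriality for Fargues--Scholze parameters, and Cotner and Feng \cite{Cot,CF} exhibit constituents for certain cuspidal $\Pi$. In this note we bound the number of constituents, independently of $\Pi$, $\sigma$ and $\ell$.

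\begin{theorem}\label{main}
Let $G$ be a connected reductive group over a non-Archimedean local field $F$ of residue characteristic $p$. There is a constant $C$, depending only on the $F$-group $G$, such that for every prime $\ell\neq p$, every $F$-automorphism $\sigma$ of $G$ of order $\ell$, and every finite length smooth $\Fl$-representation $\Pi$ of $G(F)\rtimes\Gamma$, we have
$$\len_{G^\sigma(F)}\Ht^i(\Gamma,\Pi)\leq C\cdot \len_{G(F)\rtimes\Gamma}\Pi,\qquad i\in\{0,1\}.$$
\end{theorem}

There is no hypothesis on $p$, on the characteristic of $F$, on the ramification of $G$, or on the depth of $\Pi$. The proof does not use \cite{DN2} or \cite{DHKM}. We single out certain \emph{balanced} representations of the groups $G_{x,0+}$ (Section \ref{sec-bal}). Their total multiplicity in an irreducible representation of $G(F)$ is bounded (Section \ref{sec-mult}), and through the Brauer homomorphism they detect every non-zero representation of $G^\sigma(F)$ (Section \ref{sec-proof}).

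Nie \cite{Nie} and J.-K.~Yu and J.~Yu \cite{YY} have recently announced constructions of types for all Bernstein components of complex representations, with no restriction on $p$. The plan of Section \ref{sec-bal}, with its vocabulary of balancing, neutrality and intertwining at two points, was suggested by the outline of \cite{Nie}, and we claim no priority for the existence of such types over $\mathbb{C}$. We have not compared our definitions and proofs with theirs in detail, and we use none of their results. What we need in addition is modular coefficients, a multiplicity bound independent of the depth, and a convexity statement which allows us to pass to $\sigma$-fixed points. The argument also draws on the unrefined minimal $K$-types of Moy and Prasad \cite{MP}, the functors of Crisp, Meir and Onn \cite{CMO}, Serre's complete reducibility \cite{Serre}, and Bernstein's proof of uniform admissibility \cite{Ber}.

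\section{Balanced representations}\label{sec-bal}
From now on we write $G$ for $G(F)$, and similarly for its subgroups. Representations are smooth, over an algebraically closed field $R$ of characteristic different from $p$. For a pro-$p$ group $K$, we write $e_K$ for averaging over $K$, and $e_\rho$ for the isotypic projector of $\rho\in\Irr(K)$. We set ${}^g\rho(k)=\rho(g^{-1}kg)$. If $\rho$ is a representation of $K$ and $U$ is a subgroup of $G$, then $\rho^U$ means $\rho^{U\cap K}$.

Let $\B$ be the reduced Bruhat--Tits building of $G$, and let $G_x$ be the stabiliser of $x\in\B$. A Levi subgroup $L$ is \emph{adapted} to $x$ if $x$ lies in the apartment of a maximal split torus of $L$. Let $\mathfrak a_L$ be the space of translations of such an apartment which are annihilated by the roots of $L$. A translation $\lambda$ of an apartment defines opposite parabolic subgroups $P_\lambda=M_\lambda U_\lambda$ and $P_{-\lambda}$, where $U_\lambda$ is generated by the root groups with $\langle\alpha,\lambda\rangle>0$. Let $G_{x,s}$, for $s>0$, be the Moy--Prasad filtration, and put $X_{x,s}=X\cap G_{x,s}$ for a subgroup $X$. We use the following standard facts; see \cite[\S6.4, \S7.4]{BT} and \cite[\S13.2]{KP} for the first two, and \cite[\S4.4]{KL} for the building $\Delta_x$.

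\smallskip
(F1) The groups $G_{x,s}$ form a basis of open pro-$p$ subgroups, and they are equivariant for $F$-automorphisms of $G$. The jumps at $x$ lie in finitely many cosets of a discrete subgroup of $\mathbb{R}$, and $G_{x,s-\delta}=G_{x,s}$ for small $\delta>0$. We have $[G_{x,0+},G_{x,s}]\subset G_{x,s+}$. The group $G_{x,0+}$ depends only on the facet of $x$, and fixes a neighbourhood of $x$.

(F2) For any apartment containing $x$ and any choice of positive roots, $G_{x,s}$ is the product, with uniqueness, of its intersections with the negative root groups, the minimal Levi subgroup and the positive root groups (of the non-divisible roots). Translating $x$ by $\lambda$ shifts the filtration of the root group of $\alpha$ by $\langle\alpha,\lambda\rangle$. Thus, for $y=x+\lambda$, $M=M_\lambda$, $U=U_\lambda$ and $\bar U=U_{-\lambda}$,
$$G_{x,s}=\bar U_{x,s}M_{x,s}U_{x,s},\quad M_{y,s}=M_{x,s},\quad U_{x,s}\subset U_{y,s+},\quad \bar U_{y,s}\subset \bar U_{x,s+},\quad U\cap G_x\subset G_{y,0+}.$$
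There is also $c>0$ such that $G_{x,s+\delta}\subset G_{y,s}\subset G_{x,s-\delta}$ whenever $s>\delta$ and $d(x,y)\leq c\delta$.

(F3) A parabolic subgroup $P$ defines a conical cell with vertex $x$; let $[P]$ be its germ at $x$. These germs are the simplices of a spherical building $\Delta_x$, not necessarily thick, whose points are the directions at $x$. The faces of $[P]$ are the $[Q]$ with $Q\supset P$. Two germs $[P]$ and $[\bar P]$ are opposite if and only if $P=LU$ and $\bar P=L\bar U$ are opposite and $L=P\cap\bar P$ is adapted to $x$. (Two rays from $x$ at angle $\pi$ form a line, and a line lies in an apartment.) Given $P$, the group $U\cap G_x$ permutes these $\bar P$ transitively. It follows, using (F2), that the parabolic subgroups with germ $[P]$ are the $\bar U_{x,0+}$-conjugates of $P$.
\smallskip

The first lemma is a form of the construction in \cite{CMO}.

\begin{lemma}\label{neutral}
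Let $K$ be a pro-$p$ group with closed subgroups $\bar U,M,U$ such that $M$ normalises $U$ and $\bar U$, and $\bar U\times M\times U\to K$ is bijective. Call $\rho\in\Irr(K)$ \emph{neutral} if $\rho^U\neq0$ and $\rho^{\bar U}\neq0$.
\begin{enumerate}
\item If $\rho$ is neutral, then $\rho^U$ is irreducible under $M$, and $e_{\bar U}:\rho^U\to\rho^{\bar U}$ is an isomorphism. The map $\rho\mapsto\rho^U$ is a bijection from the neutral representations onto $\Irr(M)$. We denote its inverse by $I_K$.
\item Let $E$ be a representation of $K$. If $E^U$ contains a copy of $\tau\in\Irr(M)$ which is not killed by $e_{\bar U}$, then $I_K(\tau)$ occurs in $E$.
\item Let $K'=\bar U'MU$ be a closed subgroup of $K$ with $\bar U'\subset\bar U$. In a decomposition of $I_K(\tau)|_{K'}$ into irreducibles, exactly one summand has non-zero $U$-invariants, and it is $I_{K'}(\tau)$.
\end{enumerate}
The same statements hold with $U$ and $\bar U$ exchanged.
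\end{lemma}
\begin{proof}
Let $\rho$ be neutral, and let $\tau\subset\rho^U$ be irreducible under $M$. Then $\rho$ is spanned by $\bar U\tau$, so $\rho^{\bar U}=e_{\bar U}\tau\cong\tau$. By symmetry $\rho^U$ is irreducible as well. If two non-isomorphic neutral representations gave the same $\tau$, a diagonal copy of $\tau$ would generate their sum. The $\bar U$-invariants of the sum would then be a quotient of $\tau$, which is absurd. For any $\tau$, the representation ${\rm Ind}_{MU}^K\tau$ has non-zero $\bar U$-invariants, and by Frobenius reciprocity each of its irreducible summands contains $\tau$ in its $U$-invariants. This proves (1). For (2), project onto the irreducible summands of $E$. For (3), note that $I_K(\tau)^U$ is irreducible under $M$ and is not killed by $e_{\bar U}=e_{\bar U}e_{\bar U'}$.
\end{proof}

\begin{lemma}\label{indep}
Let $L$ be adapted to $x$, let $L U$ and $L\bar U$ be opposite parabolic subgroups, and let $\tau\in\Irr(L_{x,s})$. The representation $I_x(\tau):=I_{G_{x,s}}(\tau)$ does not depend on the choice of $U$. In particular it has non-zero $U_\lambda$-invariants for every $\lambda\in\mathfrak a_L$. If $t\geq s$ and $\tau'$ is a constituent of $\tau|_{L_{x,t}}$, then $I_x(\tau)$ lies over $I_x(\tau')$.
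\end{lemma}
\begin{proof}
It suffices to compare $U$ with a group $U'$ whose chamber in $\mathfrak a_L$ is adjacent. There is then a parabolic subgroup $MN$ with $U=N(U\cap M)$ and $U'=N(\bar U\cap M)$. Let $\rho$ be the representation defined using $U$. It is neutral for $N$ and $\bar N$, and $\tau_M=\rho^N\cong\rho^{\bar N}$ has invariants isomorphic to $\tau$ under both $U\cap M$ and $\bar U\cap M$. Hence $\rho^{U'}\cong\tau\cong\rho^{\bar U'}$. The last assertion follows from Lemma \ref{neutral}(2).
\end{proof}

We call the representations $I_x(\tau)$ \emph{$L$-neutral}. Conjugation by $\bar u\in\bar U\cap G_x$ does not change the $L_{x,s}$-module $\rho^{\bar U}$. So Lemma \ref{neutral}(1) gives the following statement, and its analogue for $U\cap G_x$:
\begin{equation}\label{rigid}
\text{if $\rho$ is $L$-neutral, $\bar u\in\bar U\cap G_x$ and $({}^{\bar u}\rho)^U\neq0$, then ${}^{\bar u}\rho\cong\rho$.}
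\end{equation}

We say that $\tau\in\Irr(L_{x,s})$ is \emph{anisotropic} if $\tau^N=0$ for the unipotent radical $N$ of every proper parabolic subgroup of $L$. We say that $\rho\in\Irr(G_{x,s})$ is \emph{polystable} if $\rho=I_x(\tau)$ for some adapted $L$ (possibly $G$) and some anisotropic $\tau$. Finally, $\rho$ is \emph{balanced} at $x$ if the constituents of $\rho|_{G_{x,t}}$ are polystable for every $t\geq s$. These constituents are conjugate under $G_{x,s}$, so it is enough to test one for each $t$. The definition applies to $G_{x,r+}$ for $r\geq0$, since $G_{x,r+}=G_{x,s}$ for $s$ slightly larger than $r$. The trivial representation is balanced: take $L$ minimal.

For $\rho\in\Irr(G_{x,s})$, let $\Delta(\rho)$ be the subcomplex of $\Delta_x$ formed by the germs of the parabolic subgroups $P=LU$ with $\rho^U\neq0$. It is unchanged when $\rho$ is conjugated by $G_{x,0+}$.

A subcomplex of $\Delta_x$ is \emph{convex} if it contains the geodesic between any two of its points at distance less than $\pi$. Two opposite simplices $b,\bar b$ span a \emph{Levi sphere} $S(b,\bar b)$. It is the union of the geodesics from an interior point of $b$ to its antipode in $\bar b$ which start inside $b$ (or the two points, if $b$ is a vertex). A convex subcomplex containing $b$ and $\bar b$ contains $S(b,\bar b)$. In the situation of (F3), $S([P],[\bar P])$ is the set of directions in $\mathfrak a_L$. The next lemma is well known; compare \cite[Th\'eor\`eme 2.2]{Serre}.

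\begin{lemma}\label{sphere}
Let $\Delta$ be a convex subcomplex of $\Delta_x$, and suppose that some maximal simplex of $\Delta$ has an opposite in $\Delta$. Then any two simplices of $\Delta$ lie in a Levi sphere contained in $\Delta$. In particular, every simplex of $\Delta$ has an opposite in $\Delta$.
\end{lemma}
\begin{proof}
Let $b_0$ be a maximal simplex with an opposite $\bar b_0$ in $\Delta$, and let $b\neq b_0$ be another maximal simplex. Choose interior points $\xi\in b_0$ and $\eta\in b$. If they are antipodal, then $b$ is opposite to $b_0$. Otherwise the geodesic from $\eta$ to $\xi$ lies in $\Delta$, so by maximality it starts inside $b$ and ends inside $b_0$. Prolong it in $S(b_0,\bar b_0)$ to a geodesic of length $\pi$. Its end point lies in a simplex $\bar b$ of $\Delta$ opposite to $b$, and $S(b,\bar b)$ contains $\xi$, hence $b_0$. So every maximal simplex has an opposite, and we may repeat the argument with $b_0$ arbitrary.
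\end{proof}

\begin{proposition}\label{cr}
Let $\rho\in\Irr(G_{x,s})$ be balanced. Then $\Delta(\rho)$ satisfies the hypotheses of Lemma \ref{sphere}. Consequently, if $P$ is a parabolic subgroup with unipotent radical $U$ and $\rho^U\neq0$, then $\rho$ is $L$-neutral for some Levi subgroup $L$ of $P$ adapted to $x$.
\end{proposition}
\begin{proof}
The second assertion follows from the first, Lemma \ref{sphere} and (F3). If $\rho$ is trivial, then $\Delta(\rho)=\Delta_x$. We argue by descending induction over the jumps. So we assume the result for a constituent $\rho^+$ of $\rho|_{G_{x,s+}}$, and we note that $\Delta(\rho)\subset\Delta(\rho^+)$.

We first prove convexity. By Lemma \ref{sphere} and (F3), any two points of $\Delta(\rho)$ are the directions of some $\lambda_1,\lambda_2\in\mathfrak a_L$, where $L$ is adapted and $\rho^+=I_x(\tau^+)$ is $L$-neutral. Choose $\tau\in\Irr(L_{x,s})$ over $\tau^+$, and put $\rho^0=I_x(\tau)$. The group $V=G_{x,s}/G_{x,s+}$ is abelian and is centralised by $G_{x,0+}$. Both $\rho$ and $\rho^0$ lie over $\rho^+$, so $\rho\cong\rho^0\otimes\chi$ for a character $\chi$ of $V$.

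Fix an apartment of $L$ through $x$. By (F2), $V$ is the direct sum of the images of the root groups and of the minimal Levi subgroup. For $\lambda\in\mathfrak a_L$, write $\chi=\chi_{\lambda>0}\,\chi_{\lambda\leq0}$, where the first factor collects the components with $\langle\alpha,\lambda\rangle>0$. We claim, for any character $\chi$ of $V$, that
\begin{equation}\label{trunc}
[P_\lambda]\in\Delta(\rho^0\otimes\chi)\ \Longrightarrow\ \rho^0\otimes\chi\text{ is $G_{x,0+}$-conjugate to }\rho^0\otimes\chi_{\lambda\leq0}.
\end{equation}
Indeed, by (F3) there is $\bar u\in (U_{-\lambda})_{x,0+}$ such that ${}^{\bar u}(\rho^0\otimes\chi)$ has non-zero $U_\lambda$-invariants. The same is then true of $\rho^1={}^{\bar u}(\rho^0\otimes\chi_{\lambda>0})$. The $U_{-\lambda}$-invariants of $\rho^1$ are those of $\rho^0$, as a module for $(M_\lambda)_{x,s}$. Since $\rho^0$ is $M_\lambda$-neutral by Lemma \ref{indep}, we get $\rho^1\cong\rho^0$. Twisting by $\chi_{\lambda\leq0}$ proves \eqref{trunc}.

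Apply \eqref{trunc} with $\lambda_1$ and then with $\lambda_2$. We find that $\rho$ is $G_{x,0+}$-conjugate to $\rho^0\otimes\chi'$, where $\chi'$ is trivial on every root group which is positive for $\lambda_1$ or for $\lambda_2$. This representation has non-zero $U_\lambda$-invariants for every non-negative combination $\lambda$ of $\lambda_1$ and $\lambda_2$. Hence $\Delta(\rho)$ is convex.

Now, changing notation, write $\rho=I_x(\tau)$ with $\tau$ an anisotropic representation of $L_{x,s}$. Let $P=LU$ and $\bar P=L\bar U$ be opposite. Both germs lie in $\Delta(\rho)$, and it remains to see that $[P]$ is maximal. Suppose that $[P]$ is a face of $[Q]$, and that $\rho$ has non-zero invariants under the unipotent radical of $Q$. By (F3), there is $\bar u\in\bar U_{x,0+}$ with $\bar uQ\bar u^{-1}\subset P$. By \eqref{rigid}, ${}^{\bar u}\rho\cong\rho$. So $\tau=\rho^U$ has non-zero invariants under the unipotent radical of $\bar uQ\bar u^{-1}\cap L$. As $\tau$ is anisotropic, $\bar uQ\bar u^{-1}=P$ and $[Q]=[P]$.
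\end{proof}

\begin{proposition}\label{transport}
Let $L$ be adapted to $x$, let $y\in x+\mathfrak a_L$, and let $\tau$ be an irreducible representation of $L_{x,s}=L_{y,s}$. If $I_x(\tau)$ is balanced at $x$, then $I_y(\tau)$ is balanced at $y$.
\end{proposition}
\begin{proof}
By the last part of Lemma \ref{indep}, it suffices to show that $I_y(\tau)$ is polystable. Put $\rho=I_x(\tau)$, and fix opposite parabolic subgroups $P=LU$ and $\bar P$. Let $P_1\subset P$ be minimal among the parabolic subgroups whose unipotent radical $U_1$ has $\rho^{U_1}\neq0$. By Proposition \ref{cr}, $\rho$ is $L_1$-neutral for an adapted Levi subgroup $L_1$ of $P_1$. Let $\bar P_1=L_1\bar U_1$ be the opposite. By (F3), there is $u\in U\cap G_x$ with $u\bar P_1u^{-1}\subset\bar P$, and ${}^u\rho\cong\rho$ by \eqref{rigid}. After conjugating $L_1$ by $u$, we may therefore assume that $\bar P_1\subset\bar P$ and $L_1\subset L$.

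Now $\tau_1=\rho^{U_1}=\tau^{U_1\cap L}$ is anisotropic by the minimality of $P_1$, and $\tau^{\bar U_1\cap L}\cong\rho^{\bar U_1}\neq0$. These two spaces are also the invariants of $I_y(\tau)$ under $U_1$ and $\bar U_1$. Hence $I_y(\tau)=I_y(\tau_1)$.
\end{proof}

\begin{proposition}\label{two}
Let $\rho\in\Irr(G_{x,s})$ and $\rho'\in\Irr(G_{y,s})$ be balanced at $x$ and $y$, and let $\gamma$ be a common constituent of their restrictions to $J=G_{x,s}\cap G_{y,s}$. Then there are an apartment containing $x$ and $y=x+\lambda$, and $\tau\in\Irr((M_\lambda)_{x,s})$, such that
$$\rho=I_x(\tau),\qquad \rho'=I_y(\tau),\qquad \gamma=I_J(\tau).$$
\end{proposition}
\begin{proof}
For any apartment containing $x$ and $y=x+\lambda$, write $P=MU$ for $P_\lambda$ and $\bar P=M\bar U$ for $P_{-\lambda}$. By (F2) we have $J=\bar U_{y,s}M_{x,s}U_{x,s}$, and
$$J'=G_{x,s}\cap G_{y,s+}=\bar U_{y,s+}M_{x,s+}U_{x,s},\qquad J''=G_{x,s+}\cap G_{y,s}=\bar U_{y,s}M_{x,s+}U_{x,s+}.$$
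If $\rho$ and $\rho'$ are trivial, any apartment will do. We use descending induction over the jumps at $x$ and $y$.

Choose a constituent $\gamma_+$ of $\gamma$ on $G_{x,s+}\cap G_{y,s+}$, and constituents $\gamma'$ and $\gamma''$ of $\gamma$ on $J'$ and $J''$ lying over $\gamma_+$. Then choose a constituent $\rho_+$ of $\rho|_{G_{x,s+}}$ over $\gamma''$, and a constituent $\rho'_+$ of $\rho'|_{G_{y,s+}}$ over $\gamma'$. By induction, there is an apartment for which $\rho_+$, $\rho'_+$ and $\gamma_+$ are neutral. The constituent $\gamma'$ of $\rho'_+$ has non-zero $\bar U_{y,s+}$-invariants, because $\gamma_+$ does. By Lemma \ref{neutral}(3) it is neutral, so it has non-zero $U_{x,s}$-invariants. In the same way, $\gamma''$ has non-zero $\bar U_{y,s}$-invariants. Thus $\gamma$ is neutral.

In particular $\rho^U\neq0$. By Proposition \ref{cr} and (F3), $\rho$ becomes neutral after we move the apartment by an element of $U\cap G_x$. This element fixes $x$ and $y$, and it preserves $P$. By Lemma \ref{neutral}(3), $\gamma$ is neutral for the new apartment too, so $\rho'^{\bar U}\neq0$. We can now make $\rho'$ neutral by moving the apartment by an element of $\bar U\cap G_y$, which fixes $x$ and $y$ and preserves $\bar P$. Again $\gamma$ is neutral by Lemma \ref{neutral}(3), and so $\rho^U\neq0$ for the final apartment. The condition $\rho^{\bar U}\neq0$ has not been affected. All three representations are now neutral, and $\gamma^U\cong\rho^U$ and $\gamma^{\bar U}\cong\rho'^{\bar U}$ by irreducibility.
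\end{proof}

\begin{lemma}\label{closed}
Let $x\in\B$ and $r\geq0$. For all $(y,r')\in\B\times\mathbb{R}_{\geq 0}$ close enough to $(x,r)$, we have $G_{x,r+}\subset G_{y,r'+}$, and the following holds. If $\rho\in\Irr(G_{y,r'+})$ is balanced at $y$, then the constituents of $\rho|_{G_{x,r+}}$ are balanced at $x$.
\end{lemma}
\begin{proof}
Consider the set formed by $r$ and the jumps at $x$ larger than $r$. By (F1), its gaps are bounded below. Every group $G_{x,t}$ with $t>r$ equals $G_{x,t'}$, where $t'$ is the midpoint of a gap. For $(y,r')$ close to $(x,r)$, (F2) gives $G_{x,t'}=G_{y,t'}$ and $t'>r'$ for all these $t'$ at once. Moreover $x$ lies in the closure of the facet of $y$, so a Levi subgroup adapted to $y$ is adapted to $x$. Hence polystability at $y$ implies polystability at $x$.
\end{proof}

\begin{proposition}\label{move}
Let $s>0$, and let $\rho\in\Irr(G_{x,s})$ be such that the constituents of $\rho|_{G_{x,s+}}$ are balanced at $x$. There are $r\in(0,s)$ and a closed ball $D$ centred at $x$ such that $G_{z,r+}\subset G_{x,s}$ for $z\in D$, and such that
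$$Y=\{z\in D:\text{ all constituents of }\rho|_{G_{z,r+}}\text{ are balanced at }z\}$$
is non-empty, closed and convex.
\end{proposition}
\begin{proof}
By (F1) and (F2), we can choose $D$ fixed pointwise by $G_{x,s}$, and so small that $G_{x,s+}\subset G_{z,r+}\subset G_{x,s}$ for all $z\in D$ and all $r<s$ close to $s$. The groups $G_{z,r+}$ are then normal in $G_{x,s}$. So $z\in Y$ as soon as one constituent is balanced at $z$.

Let $P$ be minimal among the parabolic subgroups whose unipotent radical $U$ has $\rho^U\neq0$. Let $\tau\subset\rho^U$ be irreducible under $P_{x,s}$, and let $\rho^+$ be an irreducible summand of $\rho|_{G_{x,s+}}$ onto which $\tau$ projects non-trivially. By Proposition \ref{cr}, $\rho^+=I_x(\tau^+)$ for an adapted Levi subgroup $L$ of $P$. Then $\tau^+$ is a constituent of $\tau$, and $e_{\bar U_{x,s+}}\tau\neq0$. By the minimality of $P$, the representation $\tau$ of $L_{x,s}$ is anisotropic.

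Take $y=x+\lambda\in D$, with $\lambda\in\mathfrak a_L$ small and $P_\lambda=P$. Then $G_{y,s}=\bar U_{x,s+}L_{x,s}U_{x,s}$, and $I_y(\tau)$ occurs in $\rho$ by Lemma \ref{neutral}(2). It is polystable, and it lies over $I_y(\tau^+)$, which is balanced by Proposition \ref{transport}. Hence $I_y(\tau)$ is balanced. Choose $r<s$ so close to $s$ that $G_{y,r+}=G_{y,s}$. Then $y\in Y$.

The set $Y$ is closed by Lemma \ref{closed}. To prove convexity, let $y,y'\in Y$ be arbitrary, let $z\in[y,y']$, and write $K_w=G_{w,r+}$. By (F2), $K_y\cap K_{y'}\subset K_z$. Let $\rho_z$ be a constituent of $\rho|_{K_z}$, and let $\gamma$ be a constituent of $\rho_z$ on $K_y\cap K_{y'}$. Choose constituents $\gamma_1$ and $\gamma_2$ of $\rho_z$ on $K_z\cap K_y$ and $K_z\cap K_{y'}$ lying over $\gamma$. Choose constituents $\rho_y$ and $\rho_{y'}$ of $\rho$ on $K_y$ and $K_{y'}$ lying over $\gamma_1$ and $\gamma_2$.

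Apply Proposition \ref{two} to $\rho_y$, $\rho_{y'}$ and $\gamma$, and let $U$, $\bar U$, $\tau$ now denote the data it provides. By Lemma \ref{neutral}(3), $\gamma_1$ and $\gamma_2$ are neutral and correspond to $\tau$. So $\tau$ occurs in the $\bar U\cap K_z$-invariants of $\gamma_1$, and in the $U\cap K_z$-invariants of $\gamma_2$. Thus $\rho_z=I_z(\tau)$, which is balanced by Proposition \ref{transport}.
\end{proof}

\section{A bound on multiplicities}\label{sec-mult}
For a facet $\F$ of $\B$, let $G_\F$ be its stabiliser, and let $G_\F^+=G_{x,0+}$ for $x\in\F$. Let $\Theta(\F)$ be the set of $\rho\in\Irr(G_\F^+)$ which are balanced at some point of $\F$.

\begin{theorem}\label{mult}
There is a constant $C_1$, depending only on $G$, such that for every $R$, every facet $\F$ and every irreducible $R$-representation $\Pi$ of $G$,
$$\sum_{\rho\in\Theta(\F)}\dim\Hom_{G_\F^+}(\rho,\Pi)\leq C_1.$$
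\end{theorem}

We need a weak form of the lemma used in \cite{Ber}.

\begin{lemma}\label{comm}
Let $\mathcal A$ be an algebra of endomorphisms of an $n$-dimensional $R$-vector space $W$, generated by $d$ commuting elements. Then $\dim\mathcal A\leq nj^d+dn^2/j$ for every integer $j\geq1$.
\end{lemma}
\begin{proof}
Decompose $W$ into joint generalised eigenspaces. It then suffices to prove $\dim\mathcal A\leq j^d+dn^2/j$ when the generators $S_1,\dots,S_d$ are nilpotent. The quotient $\mathcal A/(S_1^j,\dots,S_d^j)$ has dimension at most $j^d$. For a generator $S$, the $R[S]$-module $S^jW$ is generated by at most $n/j$ vectors, as one sees from the Jordan form. For $b\in\mathcal A$, the operator $bS^j$ is determined by the values of $b$ on these vectors. So $\dim S^j\mathcal A\leq n^2/j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
There are finitely many $G$-orbits of facets, so we may fix $\F$. Put $K=G_\F^+$, let $Z$ be the centre of $G$, and let $d=\max(1,\dim\B)$. Recall that $\Pi$ is admissible \cite[II.2.8]{Vig}, so $Z$ acts by scalars.

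We first make some choices which depend only on $\F$. The group $G_\F$ is transitive on the apartments containing $\F$, and $KZ$ has finite index in it. So the pairs of opposite parabolic subgroups $(LU,L\bar U)$ with $L$ adapted to the points of $\F$ form finitely many $K$-orbits. Let $\mathcal P$ be a set of representatives. For each pair in $\mathcal P$, let $\mathfrak c\subset\mathfrak a_L$ be the simplicial cone on which the roots in $U$ are non-negative. Choose central elements of $L$ which translate along the edges of $\mathfrak c$, one for each edge, and let $A$ be the monoid that they generate. Every element of $\mathfrak c$ is the sum of the translation vector of some $a\in A$ and an element of a fixed bounded subset $\mathfrak c_0\subset\mathfrak c$. The elements $g_0\in G$ for which $g_0\F$ meets $\F+\mathfrak c_0$ form finitely many cosets $g_0KZ$. Let $N$ be the total number of these cosets, summed over $\mathcal P$.

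Suppose that $\rho\in\Theta(\F)$ occurs in $\Pi$, and that it is balanced at $x\in\F$. Let $\rho'\in\Theta(\F)$ be balanced at $x'\in\F$. Let $g\in G$, put $y=gx'$, and suppose that $\rho$ and ${}^g\rho'$ have a common constituent $\gamma$ on $J=K\cap gKg^{-1}$. We apply Proposition \ref{two}. After replacing $(g,\gamma)$ by $(kg,{}^k\gamma)$ for some $k\in K$, we may assume that the resulting pair of parabolic subgroups lies in $\mathcal P$. With $\tau=\rho^U$, we then have
\begin{equation}\label{decomp}
g=ag_0,\qquad a\in A,\qquad g_0x'\in x+\mathfrak c_0,\qquad {}^g\rho'\cong I_y(\tau),\qquad {}^{g_0}\rho'\cong I_{g_0x'}(\tau).
\end{equation}
The last isomorphism holds because $a$ centralises $L$. It shows that $\rho'$ is determined by $\rho$, the pair in $\mathcal P$ and the coset $g_0KZ$. If $\rho'$ occurs in $\Pi$, then $e_\rho ge_{\rho'}\Pi\neq0$ for some $g$, so a common constituent exists. Hence at most $N$ elements of $\Theta(\F)$ occur in $\Pi$.

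It remains to bound the dimension $n$ of $W=\Hom_K(\rho,\Pi)$. We take $\rho'=\rho$ and $x'=x$. By Burnside's theorem, the operators $e_\rho ge_\rho$ span the endomorphisms of $e_\rho\Pi=\rho\otimes W$. Each $\gamma$ as above has multiplicity one in $\rho$ and in ${}^g\rho$, by Lemma \ref{neutral}(3). So we can write
$$e_\rho ge_\rho=\sum_\gamma\phi_\gamma\otimes T_{g,\gamma},$$
where $\phi_\gamma:{}^g\rho\to\rho$ is a non-zero $J$-map which factors through $\gamma$. The operators $T_{g,\gamma}$ span $\End(W)$. Replacing $(g,\gamma)$ by $(kg,{}^k\gamma)$ changes $T_{g,\gamma}$ only by a non-zero scalar, so we may assume \eqref{decomp}.

For $z\in x+\mathfrak c$, write $U_z=U_{z,0+}$ and $\bar U_z=\bar U_{z,0+}$. Let $\epsilon_z$ be the isotypic projector of $I_z(\tau)\in\Irr(G_{z,0+})$, and put $E_z=\epsilon_z\Pi^{U_z}$. Thus $\epsilon_x=e_\rho$ and $E_x=\tau\otimes W$. Let $v\in\Pi^{U_z}$ be $\tau$-isotypic under $L_{x,0+}$. By Lemma \ref{neutral}(1), $\epsilon_zv=0$ if and only if $e_{\bar U_z}v=0$. Since $U_x\subset U_z$ and $\bar U_z\subset\bar U_x$, we can apply this to $v-\epsilon_zv$, first at $z$ and then at $x$. We get
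\begin{equation}\label{semigroup}
\epsilon_x\epsilon_zv=\epsilon_xv.
\end{equation}
For $a\in A$ we have $a\epsilon_xa^{-1}=\epsilon_{ax}$ and $aE_x=E_{ax}$. The operator $\epsilon_xa$ on $E_x$ commutes with $L_{x,0+}$, so it is $1\otimes S_a$ for some $S_a\in\End(W)$. By \eqref{semigroup}, $S_aS_b=S_{ab}$ for $a,b\in A$. So the $S_a$ span an algebra generated by at most $d$ commuting elements.

Now restrict $e_\rho g$ to the space $g^{-1}E_y=({}^g\rho)^{U_y}\otimes W$. For $\gamma'\neq\gamma$, the map $\phi_{\gamma'}$ sends $({}^g\rho)^{U_y}$ into $\gamma'^{\,U_x}$, which is zero by Lemma \ref{neutral}(3). The map $\phi_\gamma$ is non-zero on $({}^g\rho)^{U_y}$, because $e_{\bar U_y}$ carries this space onto $\gamma^{\bar U_y}$. So the restriction is an isomorphism onto $\tau$ tensored with $T_{g,\gamma}$. On the other hand, \eqref{semigroup} with $z=ax$ shows that on this space
$$\epsilon_xg=\epsilon_x\epsilon_{ax}ag_0=(\epsilon_xa)(\epsilon_xg_0).$$
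Hence $T_{g,\gamma}$ is a multiple of $S_aT_0$, where $T_0\in\End(W)$ is induced by $\epsilon_xg_0:g_0^{-1}E_{g_0x}\to E_x$. The space $E_{g_0x}$ depends only on the facet $g_0\F$. So, up to a scalar, $T_0$ depends only on the pair in $\mathcal P$ and on the coset $g_0KZ$.

Lemma \ref{comm} now gives $n^2\leq N(nj^d+dn^2/j)$ for all $j\geq 1$. Taking $j=2Nd$, we get $n\leq2N(2Nd)^d$. The sum in the theorem is therefore at most $2N^2(2Nd)^d$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}
In this section $R=\Fl$ and $H=G^\sigma(F)$. We use several times that $H^1(\Gamma,K)$ is trivial for any continuous action of $\Gamma$ on a pro-$p$ group $K$.

\begin{lemma}\label{orbits}
The number of $H$-orbits of $\sigma$-stable facets is at most a constant $C_2$ which depends only on $G$. In particular, $H$ acts cocompactly on $\B^\sigma$.
\end{lemma}
\begin{proof}
Let $\F$ be $\sigma$-stable. The $H$-orbits of $\sigma$-stable facets in $G\F$ inject into $H^1(\Gamma,G_\F)$. Let $G_\F^1$ be the maximal compact subgroup of $G_\F$. Then $G_\F/G^1_\F\cong\mathbb{Z}^m$, where $m$ is the split rank of the centre of $G$. The exact sequences of non-abelian cohomology and their twists give
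$$|H^1(\Gamma,G_\F)|\leq[G_\F^1:G_\F^+]\cdot|H^1(\Gamma,\mathbb{Z}^m)|.$$
The kernel of ${\rm Nr}$ on $\mathbb{Z}^m$ is a $\mathbb{Z}[\zeta_\ell]$-lattice of rank at most $m/(\ell-1)$. So the last factor is at most $\ell^{m/(\ell-1)}\leq2^m$. Finally, there are finitely many $G$-orbits of facets.
\end{proof}

We recall the Brauer homomorphism (compare \cite[\S4]{TV}). Let $K$ be a $\sigma$-stable open pro-$p$ subgroup of $G$, and let $K'$ be a $\sigma$-stable open normal subgroup of $K$. Then $(K/K')^\sigma=K^\sigma/K'^\sigma$. Discarding the cosets which are not fixed by $\sigma$ gives an algebra homomorphism $R[K/K']^\sigma\to R[K^\sigma/K'^\sigma]$, because the other orbits have $\ell$ elements. In the limit we get
$$\Br:R[[K]]^\sigma\longrightarrow R[[K^\sigma]].$$
This map is compatible with the inclusion of $\sigma$-stable open subgroups of $K$. It kills the elements $\sum_j\sigma^j(f)$, and it sends $e_K$ to $e_{K^\sigma}$.

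\begin{lemma}\label{brauer}
Let $\Pi$ be a smooth representation of $G\rtimes\Gamma$, and let $\rho\in\Irr(K)$ be $\sigma$-fixed. Then $\Br(e_\rho)\Ht^i(\Gamma,\Pi)=\Ht^i(\Gamma,e_\rho\Pi)$, and the length of this representation of $K^\sigma$ is at most $\dim\Hom_K(\rho,\Pi)$.
\end{lemma}
\begin{proof}
On $\Pi^{K'}$, the operator $e_\rho-\Br(e_\rho)$ has the form $\sum_j\sigma^jf\sigma^{-j}$. Such an operator sends a $\sigma$-fixed vector $v$ to ${\rm Nr}(fv)$. It sends any vector $v$ to $f\,{\rm Nr}(v)$ modulo the image of $1-\sigma$. So it is zero on Tate cohomology, and the equality follows by passing to the limit over $K'$.

As $\Gamma$ is cyclic of order $\ell$, the representation $\rho$ has a unique extension to $K\rtimes\Gamma$, and this is the only irreducible subquotient of $e_\rho\Pi$. By a theorem of Alperin and Dade, both Tate cohomology groups of this extension are irreducible under $K^\sigma$: they realise the Glauberman correspondence (see \cite{Alp} and \cite[\S1.4.3]{Cot}). The bound now follows from the long exact sequence.
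\end{proof}

We say that a smooth representation $\pi$ of $H$ \emph{contains} a $\sigma$-fixed $\rho\in\Irr(K)$ if $\Br(e_\rho)\pi\neq0$. The idempotents $\Br(e_\rho)$, for $\rho$ fixed by $\sigma$, sum to the identity on $\pi$. Let $K_1\subset K_2$ be $\sigma$-stable open pro-$p$ subgroups. If $\Br(e_{\rho_1})\Br(e_{\rho_2})\neq0$, then $e_{\rho_1}e_{\rho_2}\neq0$. We deduce:

\smallskip
($*$) If $\pi$ contains $\rho_1\in\Irr(K_1)$, then it contains some $\rho_2\in\Irr(K_2)$ lying over $\rho_1$. If $\pi$ contains $\rho_2\in\Irr(K_2)$, then it contains some constituent of $\rho_2|_{K_1}$.

\begin{proposition}\label{exist}
Every non-zero smooth representation $\pi$ of $H$ contains a $\sigma$-fixed element of $\Theta(\F)$, for some $\sigma$-stable facet $\F$.
\end{proposition}
\begin{proof}
Let $\mathcal E$ be the set of $(x,r)\in\B^\sigma\times\mathbb{R}_{\geq0}$ such that $\pi$ contains a $\sigma$-fixed representation of $G_{x,r+}$ which is balanced at $x$. This set is $H$-stable. It is non-empty, since $\B^\sigma\neq\emptyset$ and $\pi$ contains the trivial representation of $G_{x,r+}$ for large $r$. It is closed, by Lemma \ref{closed} and ($*$). By Lemma \ref{orbits}, it has an element $(x,s)$ with $s$ minimal. We must show that $s=0$.

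Suppose that $s>0$. By ($*$), $\pi$ contains a $\sigma$-fixed $\rho\in\Irr(G_{x,s})$ whose constituents on $G_{x,s+}$ are balanced. Let $r<s$ and $Y$ be as in Proposition \ref{move}. The set $Y$ is non-empty, bounded, closed, convex and $\sigma$-stable. Its circumcentre $z$ therefore lies in $Y\cap\B^\sigma$. By ($*$), $\pi$ contains a constituent of $\rho|_{G_{z,r+}}$, and this constituent is balanced at $z$. So $(z,r)\in\mathcal E$, a contradiction.
\end{proof}

We can now prove Theorem \ref{main}. By the long exact sequence of Tate cohomology, we may assume that $\Pi$ is irreducible under $G\rtimes\Gamma$. If $\Pi$ is reducible under $G$, then by Clifford theory it is induced from $G$, and its Tate cohomology vanishes. So we assume that $\Pi$ is irreducible under $G$.

For a smooth representation $\pi$ of $H$, put
$$\mu(\pi)=\sum_{\F}\ \sum_{\rho\in\Theta(\F)^\sigma}\len_{(G_\F^+)^\sigma}\big(\Br(e_\rho)\pi\big),$$
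where $\F$ runs over representatives of the $H$-orbits of $\sigma$-stable facets. The function $\mu$ is additive in short exact sequences. By Proposition \ref{exist}, $\mu(\pi)\geq1$ for $\pi\neq0$. Hence $\len_H\pi\leq\mu(\pi)$. Lemma \ref{brauer}, Theorem \ref{mult} and Lemma \ref{orbits} give
$$\len_H\Ht^i(\Gamma,\Pi)\leq\mu\big(\Ht^i(\Gamma,\Pi)\big)\leq C_1C_2.$$
This proves the theorem, with $C=C_1C_2$.\qed

\section{Reduction modulo \texorpdfstring{$\ell$}{l}}
We apply the preceding results to lattices in $\ell$-adic representations. A \emph{lattice} in an admissible $\ell$-adic representation $\Pi$ is a $G$-stable submodule $\mathcal L$, over the ring of integers of the coefficient field, such that $\mathcal L^K$ is a lattice in $\Pi^K$ for every open pro-$p$ subgroup $K$.

\begin{theorem}
There is a constant $C'$, depending only on $G$, such that the following hold for every prime $\ell\neq p$.
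\begin{enumerate}
\item If $\mathcal L$ is a lattice in an irreducible $\overline{\mathbb{Q}}_\ell$-representation $\Pi$ of $G$, then $\mathcal L\otimes\Fl$ has length at most $C'$.
\item Let $\sigma$ be as in Theorem \ref{main}. Let $\Pi$ be a representation of $G\rtimes\Gamma$ over the maximal unramified extension of $\mathbb{Q}_\ell$, absolutely irreducible under $G$, and let $\mathcal L$ be a $\Gamma$-stable lattice in $\Pi$. Then $\Ht^i(\Gamma,\mathcal L)$ has length at most $CC'$ under $G^\sigma(F)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The proof of Proposition \ref{exist} also works with $\Gamma$ trivial and $\Br$ the identity map. So every non-zero smooth representation of $G$ contains an element of some $\Theta(\F)$. The length of $\mathcal L\otimes\Fl$ is therefore at most the total multiplicity in it of the elements of $\Theta(\F)$, with $\F$ running over representatives of the $G$-orbits of facets.

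For a pro-$p$ group, reduction modulo $\ell$ is a bijection on irreducible representations, and it preserves multiplicities in restrictions to closed subgroups. Hence it preserves the property of being balanced, and the above total multiplicity may be computed in $\Pi$. Part (1) now follows from Theorem \ref{mult} for $R=\overline{\mathbb{Q}}_\ell$.

In (2), the group $\Ht^i(\Gamma,\mathcal L)$ is killed by $\ell$, so it embeds in $\Ht^i(\Gamma,\mathcal L/\ell\mathcal L)$. We conclude by (1) and Theorem \ref{main}.
\end{proof}

\begin{remark}\normalfont
Theorem \ref{main} extends to disconnected $G$ by restriction to the identity component. Lemma \ref{brauer} with $\rho$ trivial gives $\Ht^i(\Gamma,\Pi)^{K^\sigma}=\Ht^i(\Gamma,\Pi^K)$. So Tate cohomology also preserves admissibility for representations of infinite length.

The constant $C$ has to grow with $G$. Let $G={\rm GL}_n$ with $n\geq2$, and suppose that $\ell\geq n$ and that $F$ contains the $\ell$-th roots of unity. Let $\sigma$ be conjugation by a regular diagonal element of order $\ell$. It has $n!$ fixed points on the flag variety. By \cite[Proposition 3.3]{TV}, the Tate cohomology groups of an irreducible principal series then have dimension $n!$, and hence length $n!$ under the diagonal torus. Our constant is far from this lower bound, and it depends on $F$. We do not know whether $C$ can be chosen to depend only on the absolute root datum of $G$.
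\end{remark}

\begin{thebibliography}{DHKM}
\bibitem[Alp]{Alp} J.~L. Alperin, \emph{The main problem of block theory}, Proceedings of the Conference on Finite Groups (Park City, 1975), Academic Press, 1976, 341--356.
\bibitem[Ber]{Ber} J.~Bernstein, \emph{All reductive $p$-adic groups are tame}, Funct. Anal. Appl. \textbf{8} (1974), 91--93.
\bibitem[BT]{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.
\bibitem[Cot]{Cot} S.~Cotner, \emph{Modular functoriality for finite groups}, arXiv:2609.17060.
\bibitem[CF]{CF} S.~Cotner and T.~Feng, \emph{Local Langlands functoriality for Yu's supercuspidals II: Fargues--Scholze's parametrization}, arXiv:2609.16387.
\bibitem[CMO]{CMO} T.~Crisp, E.~Meir and U.~Onn, \emph{A variant of Harish-Chandra functors}, J. Inst. Math. Jussieu \textbf{18} (2019), 993--1049.
\bibitem[DHKM]{DHKM} J.-F. Dat, D.~Helm, R.~Kurinczuk and G.~Moss, \emph{Finiteness for Hecke algebras of $p$-adic groups}, J. Amer. Math. Soc. \textbf{37} (2024), 929--949.
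\bibitem[DN1]{DN1} S.~Dhar and S.~Nadimpalli, \emph{Jacquet modules of Tate cohomology and base change lifting}, arXiv:2507.09773.
\bibitem[DN2]{DN2} S.~Dhar and S.~Nadimpalli, \emph{A note on finiteness of Tate cohomology groups}, arXiv:2509.13297.
\bibitem[Fen]{Feng} T.~Feng, \emph{Modular functoriality in the Local Langlands Correspondence}, arXiv:2312.12542.
\bibitem[KP]{KP} T.~Kaletha and G.~Prasad, \emph{Bruhat--Tits theory: a new approach}, Cambridge University Press, 2023.
\bibitem[KL]{KL} B.~Kleiner and B.~Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES \textbf{86} (1997), 115--197.
\bibitem[MP]{MP} A.~Moy and G.~Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. \textbf{116} (1994), 393--408.
\bibitem[Nie]{Nie} S.~Nie, \emph{Types for reductive $p$-adic groups}, arXiv:2612.43284.
\bibitem[Ser]{Serre} J.-P. Serre, \emph{Compl\`ete r\'eductibilit\'e}, S\'eminaire Bourbaki, Exp. 932, Ast\'erisque \textbf{299} (2005), 195--217.
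\bibitem[TV]{TV} D.~Treumann and A.~Venkatesh, \emph{Functoriality, Smith theory, and the Brauer homomorphism}, Ann. of Math. \textbf{183} (2016), 177--228.
\bibitem[Vig]{Vig} M.-F. Vign\'eras, \emph{Repr\'esentations $l$-modulaires d'un groupe r\'eductif $p$-adique avec $l\neq p$}, Progress in Mathematics 137, Birkh\"auser, 1996.
\bibitem[YY]{YY} J.-K. Yu and J.~Yu, \emph{Construction of types}, arXiv:2612.48729.
\end{thebibliography}
\end{document}
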